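# Black holes and modular completions by theta projection

Claude

*Autonomous unpublished manuscript*

**Abstract.** S-duality requires the generating functions of D4-D2-D0 indices on a Calabi-Yau threefold to be mock modular. Their completion was derived for an ample divisor with ample constituents, as a sum of indefinite theta series whose convergence was left open. We show that the completion is the orthogonal projection of the D3-instanton generating function onto Siegel theta series, and that this description needs no ampleness. The instanton generating function obeys a system of modular covariant quadratic differential equations. As a consequence, its modularity is equivalent to that of the projections, one for each effective class whose intersection form has a single positive eigenvalue. All other classes impose no condition. For ample constituents we recover the known completion, prove convergence for any number of centers, and establish the conjectured theta series decomposition.

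## 1. Introduction and summary

Modular invariance is among the few tools that give exact information about BPS black holes in string vacua with $\mathcal N=2$ supersymmetry. It applies to D4-D2-D0 bound states in type IIA string theory on a Calabi-Yau threefold $\mathfrak Y$, whose indices are the rank 0 Donaldson-Thomas (DT) invariants. Their values at the large volume attractor point are called MSW invariants. When the divisor class $p$ wrapped by the D4-brane is irreducible, the generating function $h_{p,\mu}$ of MSW invariants is expected to be modular [1, 2]. When $p$ has two constituents, it is only mock modular [3, 4].

The case of $n$ constituents was treated by Alexandrov and Pioline [5]. They encoded the D3-instanton corrections to the type IIB hypermultiplet moduli space in a function $\mathcal G$, which S-duality requires to be modular. From this they derived a completion $\widehat h_{p,\mu}$, built from generalized error functions [6, 7] and sums over several kinds of trees.

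This formula has since been refined [8], extended to degenerate intersection forms [8, 9] and simplified [10]. For $b_2=1$ it has been solved [11] and tested up to depth two [12]. For collinear charges the holomorphic anomaly is quadratic [8], and the refined kernel reduces to a single complementary error function [13, 14]. A review is given in [15].

To our knowledge, three questions remain open when $b_2>1$.

- The derivation in [5] assumes that every constituent is ample. An ample divisor usually also splits into effective divisors that are not. For some of these the intersection form has the wrong signature, so there is no attractor point and no function $h_{p,\mu}$ to insert in the formula.
- Convergence of the series was not established. Even for the BPS partition function it is known only up to three centers [16].
- The expansion of $\mathcal G$ in the completed functions was computed up to $n=4$ and conjectured in general [5, Conjecture 1].

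The goal of this paper is to answer these questions. Let $\mathcal G_p$ be the part of $\mathcal G$ with D4-brane charge $p$. It is a section of a line bundle over the torus of the axions $(b^a,c^a)$. We call $p$ *hyperbolic* if the form $\kappa_{ab}=\kappa_{abc}p^c$ has exactly one positive eigenvalue; it may be degenerate. Ample classes and classes of irreducible surfaces are hyperbolic by the Hodge index theorem. For hyperbolic $p$ the line bundle has distinguished sections, the Siegel theta series $\vartheta_{p,\mu}$. They depend on the Kähler parameters $t^a$, and we set

$$\widehat h_{p,\mu}(\tau,t)=\frac{\langle\vartheta_{p,\mu},\mathcal G_p\rangle}{\langle\vartheta_{p,\mu},\vartheta_{p,\mu}\rangle},\tag{1.1}$$

where the brackets denote the $L^2$ product on the torus.

Our assumptions on the DT invariants are stated in §2.3. They are spectral flow invariance, the wall-crossing formula, a Bogomolov bound and subexponential growth.

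**Theorem 1.** *Under these assumptions the following holds for every effective class $p$.*

1. *The series $\mathcal G_p$ converges absolutely, is smooth across walls, and obeys the quadratic equations (3.11)–(3.14).*
2. *For hyperbolic $p$, the function (1.1) is the Gaussian average (4.2). It completes the generating function of DT invariants at the attractor value of $b$, in the sense of Proposition 6. For $p$ ample and $t=p$, this generating function is the MSW series.*
3. *Suppose that $\mathcal G_{p'}$ is modular for all proper summands $p'$ of $p$. If $p$ is not hyperbolic, $\mathcal G_p$ is automatically modular. If $p$ is hyperbolic, $\mathcal G_p$ is modular if and only if $\widehat h_{p,\mu}(\tau,t)$ is a vector valued modular form of weight $(-\frac12\operatorname{rk}\kappa-1,0)$ for one value of $t$, and then this holds for all $t$.*

**Theorem 2.** *Restrict all constituents to be ample, as in [5]. Take any spectral flow invariant MSW invariants whose generating functions converge and have finitely many polar terms, and define the DT invariants by the flow tree formula. Then, for any $b_2$ and any number of centers:*

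1. *The assumptions of Theorem 1 hold. In particular, the BPS partition function converges.*
2. *The completion of [5] converges absolutely and equals (1.1) at $t=p$.*
3. *Conjecture 1 of [5] holds, with the kernels written without marked trees as in [10], and all its theta series converge absolutely.*

The main steps are as follows.

1. We rewrite $\mathcal G_p$ in terms of DT invariants at a fixed reference point. Every term then becomes smooth, and the series can be estimated.
2. Differentiating a tree integral cancels the pole on one edge and cuts the tree in two. This gives first order equations on the torus, with sources quadratic in the $\mathcal G_{p'}$.
3. The homogeneous equations are solved by the $\vartheta_{p,\mu}$ if $p$ is hyperbolic, and only by zero otherwise. The modular anomaly of $\mathcal G_p$ solves these equations, so (1.1) detects it completely.
4. For ample charges, we deform the moduli to the attractor point along a path on which the Bogomolov discriminant never increases. This gives the positivity needed for convergence.

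Several ingredients have precedents. Quadratic equations for tree sums of DT invariants go back to Joyce [17], and appear as heavenly equations in [18]. Equation (3.14) generalizes the holomorphic anomaly equations of [19, 8]; a quadratic anomaly equation also appears in [20]. Separating a theta series from a Jacobi-like function to obtain a mock modular form is the idea of [21]. Monotonic quantities along flow trees were used in [22].

The paper is organized as follows. Section 2 sets up wall-crossing and states our assumptions. Section 3 studies the instanton generating function. Section 4 constructs the completion and proves Theorem 1, and section 5 proves Theorem 2. Section 6 discusses the results. The proofs of the propositions are collected in appendix A.

## 2. BPS indices and wall-crossing

### 2.1 Charges and slopes

We take $\mathfrak Y$ simply connected with torsion-free cohomology. Let $\Lambda=H_4(\mathfrak Y,\mathbb Z)$, and write $(xyz)=\kappa_{abc}x^ay^bz^c$, $(xy)_a=\kappa_{abc}x^by^c$ and $\mathbf e(x)=e^{2\pi\mathrm ix}$.

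The D4-brane charges range over a set $\mathcal P$, which consists either of all non-zero effective classes or of the ample ones. In both cases $\mathcal P$ is closed under addition, $(pt^2)>0$ for $t$ in the Kähler cone, and each $p$ has finitely many decompositions. We write $p'<p$ if $p'$ and $p-p'$ belong to $\mathcal P$.

A charge is $\gamma=(p,q,q_0)$ with $q\in\Lambda^*+\frac12(p^2)$ and $q_0\in\mathbb Z-\frac1{24}c_2\cdot p$. The Dirac product is $\gamma_{ij}=\langle\gamma_i,\gamma_j\rangle=q_i\cdot p_j-q_j\cdot p_i$. At a point $\zeta=(t,b)$ of the moduli space we define

$$m=(pt^2),\qquad Q=q+(pb),\qquad \nu=\frac{Q\cdot t}{m},\qquad N=-q_0-q\cdot b-\tfrac12(pb^2),$$

$$\Delta=N+\tfrac12m\nu^2,\qquad M=N+m\nu^2 .\tag{2.1}$$

Here $\nu$ is the slope, $\Delta$ is the discriminant, and $M$ governs the instanton action. All of these are invariant under the spectral flow

$$b\to b+k,\qquad q\to q-(pk),\qquad q_0\to q_0-k\cdot q+\tfrac12(pk^2),\qquad k\in\Lambda .$$

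For $\gamma=\sum_i\gamma_i$ we set $\theta_i=m_i(\nu_i-\nu)$ and $V=\sum_im_i(\nu_i-\nu)^2$. Since $m$, $Q$ and $N$ are additive,

$$\sum_i\theta_i=0,\qquad \sum_i\Delta_i=\Delta+\tfrac12V,\qquad \sum_iM_i=M+V.\tag{2.2}$$

A subscript $I$ on a charge or on $\theta$ denotes the sum over $i\in I$.

We call $\zeta$ *generic* if any two charges of equal slope have vanishing Dirac product. Generic points are dense. Indeed, by the hard Lefschetz theorem, two slopes agree for all $\zeta$ only if the pairs $(p,q)$ are proportional.

We absorb signs by working with $\omega_\zeta(\gamma)=\sigma_\gamma\bar\Omega(\gamma;\zeta)$. Here $\bar\Omega$ is the rational DT invariant and $\sigma_\gamma$ is the quadratic refinement [5, (D.5)]. It is independent of $q_0$, satisfies $\sigma_{\gamma_1}\sigma_{\gamma_2}=(-1)^{\gamma_{12}}\sigma_{\gamma_1+\gamma_2}$, and is multiplied by $(-1)^{(p^2k)}$ under spectral flow.

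### 2.2 Wall-crossing

By a *family* we mean a sequence $F_n$ of symmetric functions of $n$ pairs $(p_i,q_i)$, with $F_1=1$. We write $F_I$ for its value on the charges labelled by $I$. Families act on functions of the charge, and compose, according to

$$F[\omega](\gamma)=\sum_{n\ge1}\frac1{n!}\sum_{\gamma_1+\dots+\gamma_n=\gamma}F_n\prod_i\omega(\gamma_i),\qquad (F\circ G)_n=\sum_{\pi}F_{|\pi|}(\{\gamma_B\}_{B\in\pi})\prod_{B\in\pi}G_B .\tag{2.3}$$

The second sum runs over set partitions of $\{1,\dots,n\}$. Families form a group, in which the inverse is a signed sum over Schröder trees.

Let $\mathbb T_n$ be the set of unrooted trees on $\{1,\dots,n\}$, with edges oriented arbitrarily. An edge $e=(i\to j)$ separates the vertices into sets $I\ni i$ and $J\ni j$, and we put $\gamma_e=\gamma_{ij}$ and $\theta_e=\theta_I$. For $\theta\in\mathbb R^n$ with zero sum, define

$$g_n(\theta)=2^{1-n}\sum_{T\in\mathbb T_n}\prod_{e\in T}\gamma_e\operatorname{sgn}\theta_e .\tag{2.4}$$

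Up to normalization, this is the function $g^\star_n$ of [5]. Let $G=g\circ F$, where $F$ is any family independent of $\theta$. When $\theta_I$ changes from negative to positive, only the trees with an edge separating $I$ from its complement $J$ are affected. Summing over the endpoints of that edge gives the jump

$$\delta G_n=\gamma_{IJ}\,G_I(\theta|_I)\,G_J(\theta|_J).\tag{2.5}$$

Thus $g_n$ is constant near any point where all walls have $\gamma_{IJ}=0$, and we define it there by continuity. Two such points will be used:

- $\theta=\theta(\zeta)$ for generic $\zeta$, which defines a family $g^\zeta$;
- $\theta=\beta$ with $\beta_i=\langle\gamma_i,\gamma\rangle$, which defines a family $g^*$.

The wall-crossing formula [23, 24] can now be written as

$$\omega_{\zeta'}=U^{\zeta',\zeta}[\omega_\zeta],\qquad U^{\zeta',\zeta}=g^{\zeta'}\circ(g^\zeta)^{-1}.\tag{2.6}$$

Indeed, the coefficients $U_n$ with $n\geq2$ vanish at $\zeta'=\zeta$ and jump by the primitive formula (2.5). These two properties determine them recursively, and they also characterize the Joyce-Song coefficients.

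### 2.3 Assumptions on the indices

Throughout, $C$ and $\delta$ denote positive constants that may change from line to line. They depend on the D4-brane charges and, locally uniformly, on $t$ and $\tau$. They do not depend on $b$, $q$ or $q_0$. We assume that the invariants, defined at generic points, have the following properties.

- **(A1)** $\bar\Omega$ is invariant under spectral flow.
- **(A2)** For each $p$, (2.6) holds with finitely many non-zero terms whenever $t'$ is close enough to $t$, locally uniformly in $t$.
- **(A3)** $\bar\Omega(\gamma;\zeta)=0$ unless $\Delta\ge-C$, and $|\bar\Omega(\gamma;\zeta)|\le C_\epsilon e^{\epsilon\Delta}$ for every $\epsilon>0$.

Assumption (A3) replaces the usual upper bound on the invariant D0-brane charge and the convergence of $h_{p,\mu}$. It makes sense whatever the signature of $\kappa_{ab}$. Together with wall-crossing, it also controls the D2-brane charge.

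**Proposition 1.** *(a) If $\bar\Omega(\gamma;\zeta)\ne0$, then*

$$\Delta\ge\delta|Q-\nu(pt)|^2-C,\qquad M\ge\delta|Q|^2-C.\tag{2.7}$$

*(b) Let $\gamma_1,\dots,\gamma_n$ satisfy (2.7) at $\zeta$, and let $\pi$ be a partition with $U_B^{\zeta',\zeta}\ne0$ for every block. If $t'$ is close enough to $t$ and $b'-b$ stays in a bounded set, then*

$$\sum_{B\in\pi}M_B(\zeta')\ge\tfrac12\sum_iM_i(\zeta)-C,\tag{2.8}$$

*where $M_B$ is (2.1) evaluated on $\gamma_B$.*

## 3. The instanton generating function

### 3.1 Definition and S-duality

Let $\tau=\tau_1+\mathrm i\tau_2$ be the axio-dilaton and $c^a$ the RR two-form axions. Define

$$\mathcal X_\gamma(z)=\mathbf e\big(\tau N+c\cdot(q+\tfrac12(pb))\big)\,e^{-2\pi\tau_2m(z^2+2\mathrm i\nu z)},\qquad K_e=2\pi\Big((tp_ip_j)+\frac{\mathrm i\gamma_{ij}}{z_i-z_j}\Big).\tag{3.1}$$

The instanton generating function [5, (3.25)–(3.26)] is $\mathcal G=\sum_pe^{-\pi\tau_2m+2\pi\mathrm ip\cdot\tilde c}\,\mathcal G_p$, where $\tilde c_a$ are the four-form axions and

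$$\mathcal G_p=\sum_{n\ge1}\frac1{n!}\sum_{\substack{\gamma_1,\dots,\gamma_n\\ \sum p_i=p}}\ \sum_{T\in\mathbb T_n}\ \prod_{i=1}^n\left[\frac{\omega_\zeta(\gamma_i)}{4\pi^2}\int_{\mathbb R-\mathrm i\nu_i}\mathrm dz_i\,\mathcal X_{\gamma_i}(z_i)\right]\prod_{e\in T}K_e .\tag{3.2}$$

At generic $\zeta$, two contours can coincide only if the kernel between them has no pole. Rescaling the $z_i$ shows that each term is homogeneous of degree $-1$ in $t$.

By (A1), $\mathcal G_p$ satisfies, for $k,l\in\Lambda$,

$$F(b+k,c+l)=(-1)^{(p^2k)+(p^2l)+(pkl)}\,\mathbf e\big(\tfrac12(pbl)-\tfrac12(pck)\big)\,F(b,c).\tag{3.3}$$

Let $\mathcal H_p$ be the space of smooth functions obeying (3.3), with the $L^2$ product over the unit cell.

For $\mathsf A=\left(\begin{smallmatrix}\mathsf a&\mathsf b\\ \mathsf c&\mathsf d\end{smallmatrix}\right)\in SL(2,\mathbb Z)$, put $\mathsf j=\mathsf c\tau+\mathsf d$ and

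$$(F|\mathsf A)(\tau,t,b,c)=\chi_p(\mathsf A)^{-1}\,\frac{\mathsf j}{\bar{\mathsf j}}\;F\Big(\frac{\mathsf a\tau+\mathsf b}{\mathsf j},\,t,\,\mathsf cc+\mathsf db,\,\mathsf ac+\mathsf bb\Big).\tag{3.4}$$

Here $\chi_p$ is the multiplier system of the Dedekind eta function raised to the power $c_2\cdot p$, so that $\chi_{p_1+p_2}=\chi_{p_1}\chi_{p_2}$. Since $(p^2k)\equiv(pk^2)$ mod 2, the map (3.4) preserves $\mathcal H_p$. It is also unitary.

We say that $\mathcal G_p$ is *modular* if $\mathcal G_p|\mathsf A=\mathcal G_p$ for all $\mathsf A$. By homogeneity, this is the condition imposed in [5] that $\mathcal G$ have weight $(-\frac32,\frac12)$ when $t\to|\mathsf j|t$. We take it as the statement of S-duality for all effective classes, since the large volume expansion leading to (3.2) only requires $m>0$.

### 3.2 Convergence and smoothness

For a given tree, we change variables to $\bar z=\sum_im_iz_i/m$ and $w_e=z_i-z_j$. The Jacobian is 1. The integral over $\bar z$ gives

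$$\mathcal G_p=\sum_{q,q_0}\mathcal I(\gamma)\,\mathcal M[\omega_\zeta](\gamma),\qquad \mathcal I(\gamma)=\int_{\mathbb R-\mathrm i\nu}\frac{\mathrm dz}{4\pi^2}\,\mathcal X_\gamma(z).\tag{3.5}$$

The family $\mathcal M$ is given by

$$\mathcal M_n=\sum_{T\in\mathbb T_n}\int\prod_{e\in T}\frac{\mathrm dw_e}{2\pi}\Big((tp_ip_j)+\frac{\mathrm i\gamma_{ij}}{w_e}\Big)\,e^{-2\pi\tau_2\Sigma(z)-4\pi\mathrm i\tau_2\,\theta\cdot z},\tag{3.6}$$

with contours $\operatorname{Im}w_e=\nu_j-\nu_i$ and with $\Sigma$ equal to

$$\Sigma^u(z)=\sum_im_i(z_i-\bar z)^2 .$$

Now let $\Sigma$ be any positive definite form on $\mathbb R^n$ modulo common shifts. We denote by $\mathscr E_n(\Sigma,t,\theta)$ the integral (3.6) taken over real $w_e$, in the principal value sense. By Fourier transformation,

$$\mathscr E_n(\Sigma,t,\theta)=2^{1-n}\sum_{T\in\mathbb T_n}\prod_{e\in T}\Big(\gamma_e+\frac{(tp_ip_j)}{4\pi\tau_2}\frac{\partial}{\partial\theta_e}\Big)\ \mathbb E\prod_{e\in T}\operatorname{sgn}(\theta_e+\xi_e).\tag{3.7}$$

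Here $\xi$ is a centered Gaussian vector such that $z\cdot\xi$ has variance $\Sigma(z)/4\pi\tau_2$. The expectation value is a generalized error function, and is smooth in all its parameters. We write $\widetilde{\mathscr E}_n=\mathscr E_n(\Sigma^u,t,\theta(\zeta))$.

**Proposition 2.** *At generic $\zeta$,*

$$\mathcal M\circ g^\zeta=\widetilde{\mathscr E}.\tag{3.8}$$

A refined counterpart of this relation is used in [8]. It shows that $\mathcal M\circ U^{\zeta',\zeta}=\widetilde{\mathscr E}\circ(g^\zeta)^{-1}$ depends smoothly on $\zeta'$, which is the cancellation of discontinuities familiar from [25, 5]. The walls may be dense, so we also need a uniform estimate. It is supplied by (2.8).

**Proposition 3.** *The series (3.2) converges absolutely and extends to a smooth function of $(\tau,t,b,c)$. At generic points it may be differentiated term by term, with the invariants and the contours held fixed.*

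### 3.3 Quadratic equations

On $\mathcal H_p$ we introduce the covariant derivatives

$$\nabla_a=\partial_{b^a}+\tau\partial_{c^a}-\pi\mathrm i\,\kappa_{ab}(c^b-\tau b^b),\qquad \bar\nabla_a=\partial_{b^a}+\bar\tau\partial_{c^a}-\pi\mathrm i\,\kappa_{ab}(c^b-\bar\tau b^b).\tag{3.9}$$

They have modular weights $(-1,0)$ and $(0,-1)$, and satisfy $\nabla_a^\dagger=-\bar\nabla_a$ and $[\nabla_a,\bar\nabla_b]=4\pi\tau_2\kappa_{ab}$. For a vector $\eta$ we write $\nabla_\eta=\eta^a\nabla_a$; in particular $\nabla_t=t^a\nabla_a$. For $F_i\in\mathcal H_{p_i}$, define

$$\{F_1,F_2\}=(\bar\nabla_{p_2}F_1)\,F_2-F_1\,(\bar\nabla_{p_1}F_2)\ \in\ \mathcal H_{p_1+p_2}.\tag{3.10}$$

**Proposition 4.** *With all sums running over ordered decompositions $p=p_1+p_2$,*

$$\bar\nabla_t\,\mathcal G_p=0,\tag{3.11}$$

$$\nabla_\eta\,\mathcal G_p=\pi\sum(p_1t\eta)\,\{\mathcal G_{p_1},\mathcal G_{p_2}\}\qquad\text{if }(pt\eta)=0,\tag{3.12}$$

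$$\Big(\partial_{t^a}-\frac{\bar\nabla_a\nabla_t}{4\pi\tau_2m}\Big)\mathcal G_p=\frac1{2\tau_2}\sum\frac{m_2}{m}\,\{\bar\nabla_a\mathcal G_{p_1},\mathcal G_{p_2}\},\tag{3.13}$$

$$\Big(\partial_{\bar\tau}+\frac{\mathrm i}{2\tau_2}+\frac{\mathrm i\nabla_t^2}{16\pi\tau_2^2m}\Big)\mathcal G_p=-\frac{\mathrm i}{8\tau_2^2}\sum\Big[\frac{m_2}{m}\{\nabla_t\mathcal G_{p_1},\mathcal G_{p_2}\}+4\pi\tau_2(tp_1p_2)\,\mathcal G_{p_1}\mathcal G_{p_2}\Big].\tag{3.14}$$

These equations do not assume S-duality, but they are covariant under it. To see this, assign to $\mathcal G_p$ the weight $(-1,1)$ as in (3.4), and to $\tau_2$ the weight $(-1,-1)$. Note also that $\partial_{\bar\tau}+\mathrm i/2\tau_2=\tau_2^{-1}\partial_{\bar\tau}\tau_2$. The two sides of (3.12), (3.13) and (3.14) then have weights $(-2,1)$, $(-1,1)$ and $(-1,3)$, respectively. Hence the functions $\mathcal G_p|\mathsf A$ solve the same system.

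For $b_2=1$, (3.11) gives $\bar\nabla\mathcal G_p=0$, and the right-hand side of (3.14) reduces to $-\frac{\pi\mathrm i}{4\tau_2}\sum(tp_1p_2)\mathcal G_{p_1}\mathcal G_{p_2}$. This is the form familiar from [19, 8]. Proposition 4 shows that the anomaly stays quadratic for non-collinear charges, provided it is written for $\mathcal G_p$.

## 4. Theta projection and modularity

### 4.1 Zero modes

Let $p$ be hyperbolic. Let $\Lambda_0\subset\Lambda$ be the kernel of $\kappa_{ab}$ and $\Lambda_0^\perp\subset\Lambda^*$ its annihilator. On the span of $\Lambda_0^\perp$, the inverse form $q^2=\kappa^{ab}q_aq_b$ is well defined. For such $q$ we put $\hat q_0=q_0-\frac12q^2$, so that $N=-\hat q_0-\frac12Q^2$.

The function $\mathcal I^\circ=\mathbf e(\hat q_0\tau)\,\mathcal I(\gamma)$ is independent of $q_0$. For $\mu$ in the finite group $\Lambda_0^\perp/(p\Lambda)$, we define

$$\vartheta_{p,\mu}=\sum_{q\in\mu+\frac12(p^2)+(p\Lambda)}\sigma_\gamma\,\mathcal I^\circ,\qquad \mathcal I^\circ=\frac{\mathbf e\big(-\frac\tau2Q^2+\mathrm i\tau_2m\nu^2+c\cdot(q+\frac12(pb))\big)}{4\pi^2\sqrt{2\tau_2m}}.\tag{4.1}$$

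Up to the prefactor, this is the Siegel theta series of the lattice $\Lambda/\Lambda_0$. At fixed $t$ it is a vector valued modular form of weight $(\frac12\operatorname{rk}\kappa,1)$ [26, Theorem 4.1].

**Proposition 5.** *Let $F\in\mathcal H_p$ satisfy $\bar\nabla_tF=0$, and $\nabla_\eta F=0$ for all $\eta$ with $(pt\eta)=0$. If $p$ is not hyperbolic, then $F=0$. If $p$ is hyperbolic, then $F$ is a linear combination of the $\vartheta_{p,\mu}$. These are mutually orthogonal, and solve all four equations (3.11)–(3.14) with vanishing right-hand side.*

Let $\Pi$ be the orthogonal projector onto these zero modes. The map (3.4) is unitary and sends zero modes to zero modes, so it commutes with $\Pi$.

### 4.2 The completion

By (1.1), $\Pi\mathcal G_p=\sum_\mu\widehat h_{p,\mu}\vartheta_{p,\mu}$. To compute the scalar product, we insert (3.5). The integral over $c$ identifies the D2-brane charges in the two factors. Spectral flow then unfolds the sum over $q$ and the integral over the unit cell into an integral over $b\in\Lambda_{\mathbb R}/\Lambda_0$. For any fixed $q$ in the class $\mu$, we obtain

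$$\widehat h_{p,\mu}(\tau,t)=\sum_{q_0}\mathbf e(-\hat q_0\tau)\int\mathrm d\mathsf P(b)\,\sum_{n\ge1}\frac1{n!}\sum_{\gamma_1+\dots+\gamma_n=\gamma}(-1)^{\sum_{i<j}\gamma_{ij}}\,\mathcal M_n\prod_i\bar\Omega(\gamma_i;t,b).\tag{4.2}$$

Here $\mathsf P$ is the Gaussian probability measure

$$\mathrm d\mathsf P(b)\ \propto\ |\mathcal I^\circ|^2\,\mathrm db\ \propto\ e^{2\pi\tau_2(Q^2-2m\nu^2)}\,\mathrm db .\tag{4.3}$$

The integrand of (4.2) is proportional to a Fourier coefficient of $\mathcal G_p$, so it extends smoothly to non-generic points. The formula involves only the DT invariants of the constituents at the common point $(t,b)$. It does not require the constituents to have attractor points.

The measure (4.3) is centered on the *attractor locus* $Q=0$. This locus is a point if $\kappa_{ab}$ is non-degenerate, and a torus otherwise.

**Proposition 6.** *Suppose that $p$ is ample and $t=p$, or that the components of $t$ are linearly independent over $\mathbb Q$. Then $\bar\Omega(\gamma;\cdot)$ is locally constant at almost every point of the attractor locus. As $\tau_2\to\infty$, the coefficient of $\mathbf e(-\hat q_0\tau)$ in (4.2) tends to the average of $\bar\Omega(\gamma;t,b)$ over this locus.*

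On the attractor locus $\Delta=-\hat q_0$. By (A3), the limits therefore define a holomorphic series $h_{p,\mu}(\tau,t)$ with finitely many polar terms. For $p$ ample and $t=p$ it is the MSW series, whether or not the constituents are ample.

### 4.3 Equivalence with S-duality

Parts 1 and 2 of Theorem 1 follow from Propositions 3, 4 and 6 and from (4.2). We now prove part 3.

Assume that $\mathcal G_{p'}$ is modular for all $p'<p$, and consider the anomaly

$$\mathcal A=\mathcal G_p|\mathsf A-\mathcal G_p .$$

Both terms solve (3.11)–(3.14) with the same right-hand sides, so $\mathcal A$ solves the homogeneous equations. If $p$ is not hyperbolic, Proposition 5 gives $\mathcal A=0$.

If $p$ is hyperbolic, Proposition 5 gives $\mathcal A=\sum_\mu a_\mu(\tau,t)\,\vartheta_{p,\mu}$. The homogeneous forms of (3.13) and (3.14) then show that $a_\mu$ is independent of $t$ and holomorphic in $\tau$. Moreover,

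$$\mathcal A=\Pi\mathcal A=(\Pi\mathcal G_p)|\mathsf A-\Pi\mathcal G_p .$$

The right-hand side vanishes for all $\mathsf A$ exactly when $\widehat h_{p,\mu}$ is a modular form of weight $(-1,1)-(\frac12\operatorname{rk}\kappa,1)$, with multiplier system $\chi_p$ times the conjugate of that of $\vartheta_{p,\mu}$. Since $a_\mu$ does not depend on $t$, it is enough that this hold at one value of $t$. This completes the proof of Theorem 1.

The equations also show how the rest of $\mathcal G_p$ is determined. Choose a basis $\eta_\alpha$ of the hyperplane $(pt\eta)=0$, and set

$$\Box=-\tau_2^{-1}\Big(\nabla_t\bar\nabla_t+\sum_\alpha\bar\nabla_{\eta_\alpha}\nabla_{\eta_\alpha}\Big).$$

This operator is elliptic, non-negative and modular invariant, and its kernel consists of the zero modes. Inverting it on their orthogonal complement, we find

$$\mathcal G_p=\sum_\mu\widehat h_{p,\mu}\vartheta_{p,\mu}-\frac\pi{\tau_2}\,\Box^{-1}\sum_\alpha\sum_{p_1+p_2=p}(p_1t\eta_\alpha)\,\bar\nabla_{\eta_\alpha}\{\mathcal G_{p_1},\mathcal G_{p_2}\}.\tag{4.4}$$

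The first term is absent if $p$ is not hyperbolic. Iterating (4.4) expresses $\mathcal G_p$ as a finite sum over binary trees whose leaves carry hyperbolic classes. Substituting (4.4) into (3.14) shows that $\partial_{\bar\tau}\widehat h_{p,\mu}$ is quadratic in the $\mathcal G_{p'}$ with $p'<p$.

For non-hyperbolic $p$, the $n=1$ term of (3.2) can be read off from (4.4). The DT invariants of such a class are therefore determined by those of its proper summands.

### 4.4 An example

Consider the elliptic threefold $X_{18}$ over $\mathbb P^2$ [27]. Its effective cone is generated by the section $E$ and the pull-back $L$ of a line, with $E^3=9$, $E^2L=-3$, $EL^2=1$ and $L^3=0$. For $p=kE+lL$,

$$\kappa_{ab}=\begin{pmatrix}9k-3l&l-3k\\ l-3k&k\end{pmatrix},\qquad \det\kappa=l(3k-l),$$

and $p$ is ample when $l>3k>0$. For $0<l<3k$ the form is positive definite. These classes carry no independent invariants and impose no modular constraint. All other effective classes are hyperbolic.

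The smallest ample class, $E+4L$, is not a sum of two ample classes. The formula of [5], restricted to ample constituents, therefore gives no correction to its generating function. However, this class splits into as many as five effective constituents. Its summands include $E+L$ and $E+2L$, which have no MSW series. Equation (4.2) takes all these splittings into account.

## 5. Ample constituents

In this section $\mathcal P$ consists of the ample classes. We write $q_i=(p_ix_i)$ and $q=(px)$, and set $\mathcal Q_n=q^2-\sum_iq_i^2$. Then $-\hat q_0=\frac12\mathcal Q_n-\sum_i\hat q_{0,i}$.

### 5.1 Positivity on flow trees

At the attractor point $(t,b)=(p,-x)$, one has $\theta=\beta$. The family $g_{\rm tr}=g^\zeta\circ(g^*)^{-1}$ obeys (2.5), and vanishes near $\theta=\beta$ for $n\ge2$. These properties characterize the tree index of [28]; compare [5, Proposition 10]. The flow tree formula thus reads

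$$\omega_\zeta=g_{\rm tr}[\omega^{\rm MSW}].\tag{5.1}$$

**Proposition 7.** *Let $y_i=x_i+b-\nu t$. If $g_{{\rm tr},n}\ne0$ at $\zeta$, then*

$$\Delta+\sum_i\hat q_{0,i}=-\tfrac12\sum_i(p_iy_i^2)\ \ge\ \delta\sum_i|y_i|^2 .\tag{5.2}$$

This extends the positivity proved in [16] for $n\leq3$ to any number of centers, at the level of the tree index.

Since the $\hat q_{0,i}$ are bounded above, (5.2) shows that the number of terms in (5.1) is bounded by a polynomial in $\Delta$. The same holds for their coefficients, because $\gamma_{ij}=(p_ip_j(y_i-y_j))$. This proves (A3), and (A1) is immediate.

Every charge $\gamma$ with a non-zero term in (5.1) satisfies (2.7). Hence, by (2.8), only finitely many terms occur when (5.1) is substituted into (2.6). The identity $g_{\rm tr}^{\zeta'}=U^{\zeta',\zeta}\circ g_{\rm tr}^\zeta$ then gives (A2). The BPS partition function is the $n=1$ part of (3.2), so it converges by Proposition 3. This proves part 1 of Theorem 2.

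### 5.2 Recovering the completion

By (3.8), the expansion of $\mathcal G_p$ in MSW invariants is governed by the family

$$F=\mathcal M\circ g_{\rm tr}=\widetilde{\mathscr E}\circ(g^*)^{-1}.$$

We apply (5.2) to each block $B$ in the first expression. Since $M_B=\Delta_B+\frac12m_B\nu_B^2$, this gives $M_B+\sum_{i\in B}\hat q_{0,i}\ge\delta\sum_{i\in B}|x_i+b|^2$. Together with the estimate (A.1), we obtain

$$\big|\mathcal I^\circ F_n\,e^{\pi\mathrm i\tau\mathcal Q_n}\big|\le C\,e^{-\delta\sum_i|x_i+b|^2}.\tag{5.3}$$

By continuity this holds at all $\zeta$. We may therefore perform the average (4.2) term by term.

Set $t=p$ and $b=-x+\eta+sp$ with $(p^2\eta)=0$. Then $\theta_i=\beta_i+(pp_i\eta)$, and the weight of $\eta$ in (4.3) is $e^{2\pi\tau_2(p\eta^2)}$. Let $P=\sum_iz_ip_i$, and let $P_\perp$ be its projection orthogonal to $p$. In the representation (3.6) of $\widetilde{\mathscr E}_n$, the average is

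$$\int\mathrm d\mathsf P\;e^{-4\pi\mathrm i\tau_2(pP\eta)}=e^{2\pi\tau_2(pP_\perp^2)}.$$

Its only effect is to replace $\Sigma^u$ by

$$\Sigma^u-(pP_\perp^2)=\sum_i(p^2p_i)z_i^2-(pP^2)=\sum_{i<j}(pp_ip_j)(z_i-z_j)^2\ \equiv\ \Sigma^v .\tag{5.4}$$

Thus $\widetilde{\mathscr E}_n$ averages to $\mathscr E_n\equiv\mathscr E_n(\Sigma^v,p,\beta)$. With $R=\mathscr E\circ(g^*)^{-1}$, we arrive at

$$\widehat h_{p,\mu}(\tau,p)=\sum_{n\ge1}\frac1{n!}\sum_{\sum(p_i,q_i)=(p,q)}(-1)^{\sum_{i<j}\gamma_{ij}}\,R_n\,e^{\pi\mathrm i\tau\mathcal Q_n}\prod_ih_{p_i,\mu_i}.\tag{5.5}$$

We now compare with [5]. It is shown in [10, (3.1)–(3.5)] that the completion of [5] has the form (5.5) with $R=\mathscr E\circ(\mathscr E^{(0)})^{-1}$, the inverse being expanded in Schröder trees. There $\mathscr E^{(0)}=\lim_{\tau_2\to\infty}\mathscr E$, and $\mathscr E_n$ is defined through vectors $\boldsymbol v_e$ and $\boldsymbol v_{ij}$.

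The vector $\sum_ew_e\boldsymbol v_e$ has components $\sum_j(z_k-z_j)p_j$. Its norm is $\Sigma^v(z)$, and its product with $\boldsymbol v_{ij}$ is $(pp_ip_j)(z_i-z_j)$. Hence the function of [10] is our $\mathscr E_n$, up to the normalization $2^{n-1}/n!$.

In (3.7), the terms with derivatives are $O(\tau_2^{-1/2})$. The remaining term is $\mathbb E\,g_n(\beta+\xi)$, which tends to $g_n^*$. So $\mathscr E^{(0)}=g^*$, and the two completions coincide.

Finally, $x+b$ is a linear function of the $x_i+b$, so $\sum_i|x_i+b|^2\ge\delta\sum_i|x_i-x|^2$. Integrating (5.3) against $|\mathcal I^\circ|\,\mathrm db$ gives

$$\big|R_n\,e^{\pi\mathrm i\tau\mathcal Q_n}\big|\le C\,e^{-\delta\sum_i|x_i-x|^2}.\tag{5.6}$$

This proves that (5.5) converges absolutely, and establishes part 2 of Theorem 2.

For $n=2$, writing $v=(pp_1p_2)$, we find the known kernel

$$R_2=-\frac{|\gamma_{12}|}2\operatorname{Erfc}\Big(|\gamma_{12}|\sqrt{\frac{2\pi\tau_2}{v}}\Big)+\frac{\sqrt v}{2\pi\sqrt{2\tau_2}}\,e^{-2\pi\tau_2\gamma_{12}^2/v}.$$

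It was observed in [13] that, for non-collinear charges, the error functions in $\mathcal G$ and in $\widehat h_{p,\mu}$ have different widths even at the attractor point. Equation (5.4) explains this: the difference is the variance of the B-field.

### 5.3 Theta series decomposition

The form $\mathcal Q_n$ is additive under the composition (2.3). By the triangle inequality, the bound (5.6) is therefore preserved under composition and inversion of families. Likewise, (5.3) is preserved under composition on the right with a family obeying (5.6). Hence

$$\widehat F=F\circ R^{-1}=\widetilde{\mathscr E}\circ\mathscr E^{-1}$$

satisfies (5.3). We may then rearrange $F=\widehat F\circ R$ inside the sum over charges, and obtain the absolutely convergent expansion

$$\mathcal G_p=\sum_{n\ge1}\frac1{n!}\sum_{\sum p_i=p}\ \sum_{q_1,\dots,q_n}\mathcal I^\circ\,\widehat F_n\,e^{\pi\mathrm i\tau\mathcal Q_n}\prod_i\sigma_{\gamma_i}\widehat h_{p_i,\mu_i}(\tau,p_i).\tag{5.7}$$

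For $n\ge2$ we have $\widehat F_n=\big((\widetilde{\mathscr E}-\mathscr E)\circ\mathscr E^{-1}\big)_n$. This is the signed sum over Schröder trees with $\widetilde{\mathscr E}-\mathscr E$ at the root and $\mathscr E$ at all other vertices. The vectors $\boldsymbol u_e$ of [5] are such that $\sum_ew_e\boldsymbol u_e$ has norm $m^2\Sigma^u(z)$, so $\widetilde{\mathscr E}$ is the analogue of $\mathscr E$ built from them. Thus (5.7) is Conjecture 1 of [5] in the stated form, and Theorem 2 is proved.

## 6. Discussion

We have identified the modular completion with the zero mode of the instanton generating function on the torus of axions. This gives a formula for the completion with arbitrary effective constituents. It also reduces the modularity of $\mathcal G$ to one condition for each hyperbolic class. For ample constituents, it reproduces the result of [5] and puts it on a convergent footing.

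Our results describe what S-duality demands of the DT invariants. They do not prove that the invariants of a given threefold meet this demand. In the ample setting, (A1)–(A3) follow from the properties of the MSW series. For general effective classes they remain hypotheses on the BPS spectrum. We have also not determined the exact depth of $h_{p,\mu}$, which depends on possible cancellations in the source of (3.14).

It would be interesting to evaluate (4.2) on two-parameter models such as $X_{18}$. There the non-hyperbolic classes need no independent input, which should help in extending the computations of [12] beyond $b_2=1$. One may also expect a refined version of Proposition 4, with the bracket (3.10) replaced by the star commutator of [8].

## A. Proofs of propositions

We use the following consequence of (2.5) twice. The support of a piecewise constant function means the closure of the set where it is non-zero.

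**Lemma.** *Let $G=g\circ F$ as in (2.5). Suppose that a continuous path $\theta(s)$ starts in $\operatorname{supp}G_n$ and ends outside it. Then the path passes through a point where, for some proper subset $I$ with complement $J$, one has $\theta_I=0$, $\theta|_I\in\operatorname{supp}G_I$ and $\theta|_J\in\operatorname{supp}G_J$.*

*Proof.* Take the last point of the path that lies in the support. The function $G_n$ is not constant in any neighborhood of this point. So one of the finitely many walls through it carries a non-zero jump (2.5) arbitrarily close to it. ∎

### Proposition 1

We first show that if $U_n^{\zeta',\zeta}\ne0$ and all $|\nu_i'-\nu_i|\le\epsilon$, then all $|\nu_i-\nu_j|\le2(n-1)\epsilon$. We treat $(m_i',\nu_i')$ as free variables and prove this on the whole support, by induction on $n$.

Follow the segment from $(m_i',\nu_i')$ to $(m_i,\nu_i)$, near whose endpoint $U_n$ vanishes. The Lemma gives a point where $I$ and $J$ have the same mean slope. By induction, the $\nu_i$ with $i\in I$ lie in an interval of length $2(|I|-1)\epsilon$, and similarly for $J$. The common mean slope is within $\epsilon$ of both intervals, which proves the claim.

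(a) Let $\bar\Omega(\gamma;t,b)\ne0$, and take a generic point $(t,b+\eta)$; such $\eta$ are dense. By (A2), $\gamma$ decomposes into charges with non-zero invariants at this point. By the claim, $V'\le C|\eta|^2$. Then (2.2) and (A3) give $\Delta'\ge-C(1+|\eta|^2)$. On the other hand,

$$\Delta'=\Delta-\eta\cdot(Q-\nu(pt))+O(|\eta|^2).$$

Choosing $\eta$ close to a small multiple of $Q-\nu(pt)$ gives the first inequality in (2.7). The second follows from $M=\Delta+\frac12m\nu^2$.

(b) Let $\varrho=|t'-t|$. The slopes change by at most $C(\varrho\max_i|Q_i|+1)$. By the claim and (2.2),

$$\sum_BM_B(\zeta')\ge\sum_iM_i(\zeta')-C\Big(\varrho^2\sum_i|Q_i|^2+1\Big).$$

Also $|M_i(\zeta')-M_i(\zeta)|\le C(\varrho|Q_i|^2+|Q_i|+1)$. For small $\varrho$, (2.7) allows us to absorb these errors into $\frac12\sum_iM_i+C$. ∎

### Proposition 2

We use the relation between the generalized error functions $\Phi^E$ and their complementary versions $\Phi^M$ [7], in the form [5, (D.15)]. Away from the discontinuities of the right-hand side,

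$$\Phi^E(\{v_e\};x)=\sum_S\Phi^M(\{v_e\}_{e\in S};x)\prod_{e\notin S}\operatorname{sgn}(v_{e\perp S}\cdot x).$$

Here $S$ runs over subsets of the vectors, and $v_{e\perp S}$ is the component of $v_e$ orthogonal to those in $S$.

We apply this to a tree $T$, in the space of $z$ modulo common shifts with the metric $\Sigma^u$. Take $v_e$ to be the indicator function of the side $I$ of the edge, and $x_i=\sqrt{2\tau_2}\,\nu_i$. Then $v_e\cdot x=\sqrt{2\tau_2}\,\theta_e$.

Contracting the edges outside $S$ partitions the vertices into blocks. The $v_e$ with $e\in S$ span the functions that are constant on blocks. Thus $\Phi^M$ is the integral of $\prod_{e\in S}\frac{\mathrm i\,\mathrm dw_e}{\pi w_e}$ against the exponential in (3.6), for the block charges and along the same contours. For an edge inside a block $B$, the product $v_{e\perp S}\cdot x$ is a positive multiple of $\sum_{i\in I\cap B}m_i(\nu_i-\nu_B)$. This is $\theta_e$ computed within $B$.

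Now apply the differential operators in (3.7). The sign factors are locally constant, and $\Phi^M$ depends only on the $\theta_e$ with $e\in S$. An edge inside a block therefore contributes $\frac12\gamma_e\operatorname{sgn}\theta_e$, and an edge in $S$ contributes the kernel of (3.6).

Summing over the trees inside each block produces $g^\zeta_B$. The kernel is bilinear in the charges, so summing over the endpoints of the edges in $S$ produces $\mathcal M$ for the block charges. This proves (3.8) for slopes in general position. At generic $\zeta$, both sides are continuous in the slopes, so the identity holds there too. ∎

### Proposition 3

On the contours $z_i=s_i-\mathrm i\nu_i$, the exponential in (3.6) equals $e^{-2\pi\tau_2(\Sigma^u(s)+V)}$. After rescaling $s$ by $\sqrt{\tau_2}$, we integrate a fixed Gaussian against factors $1/(s_e-\mathrm ia_e)$ with real $a_e\neq0$. The Fourier transform of such a factor is bounded independently of $a_e$. Hence, uniformly for $\tau_2$ bounded away from zero,

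$$|\mathcal M_n|\le\operatorname{poly}(\gamma_{ij})\,e^{-2\pi\tau_2V},\qquad |\mathcal I(\gamma)\mathcal M_n|\le\operatorname{poly}(\gamma_{ij})\prod_ie^{-2\pi\tau_2M_i}.\tag{A.1}$$

Derivatives at fixed contours insert polynomials in $z_i$, $Q_i$ and $N_i$. For bounded $b$ and $c$, this changes only the polynomial prefactor.

By (2.7), the number of contributing charges with $M\le\mathsf R$ is polynomial in $\mathsf R$. By (A3), their invariants are at most $C_\epsilon e^{\epsilon\mathsf R}$. So (3.2) and its termwise derivatives converge absolutely.

Fix a generic point $\zeta$. For generic $\zeta'$ nearby, substitute (2.6) into (3.5). By (A.1) and (2.8), every term of the resulting series, and each of its derivatives, is bounded by a polynomial times $\prod_i|\omega_\zeta(\gamma_i)|e^{-\pi\tau_2M_i(\zeta)}$. This bound is summable.

Collecting terms and using (3.8), we find that the coefficient of $\prod_i\omega_\zeta(\gamma_i)$ is $\mathcal I(\gamma)\,(\widetilde{\mathscr E}\circ(g^\zeta)^{-1})_n/n!$. It is smooth in $\zeta'$, so the bounds extend to all $\zeta'$ by continuity, and the sum is smooth. The size of the neighborhood is locally uniform in $\zeta$, so these neighborhoods cover the moduli space.

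Finally, each $U_n$ with $n\ge2$ vanishes near $\zeta'=\zeta$. The derivatives at $\zeta$ are therefore the termwise ones. ∎

### Proposition 4

By Proposition 3, it is enough to work term by term at a generic point. The operators (3.9) obey the Leibniz rule, because they are linear in $p$. Put

$$\lambda_i=4\pi\tau_2\big(Q_i-\mathrm iz_i(p_it)\big),\qquad \rho_i=-4\pi\mathrm i\tau_2m_iz_i .$$

Acting on $\mathcal X_{\gamma_i}(z_i)$, the derivatives produce the factors

$$\bar\nabla_a\to\lambda_{i,a},\qquad \nabla_a\to-4\pi\mathrm i\tau_2z_i(p_it)_a,\qquad \partial_{t^a}\to-\mathrm iz_i\lambda_{i,a},\qquad \partial_{\bar\tau}\to\pi\mathrm im_iz_i^2+\frac{z_i\,t\cdot\lambda_i}{2\tau_2}.$$

In particular, $\nabla_t\to\rho_i$. We need two identities. For any tree and any quantities $a_i$ with sum $a$,

$$\sum_ia_iz_i=a\bar z+\sum_ew_e\,\frac{m_Ja_I-m_Ia_J}{m},\qquad w_eK_e=\frac{\mathrm i}{2\tau_2}\,(p_j\cdot\lambda_i-p_i\cdot\lambda_j).\tag{A.2}$$

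The first follows by expressing $z$ through the $w_e$, and the second from (3.1).

The second identity shows that a factor $w_e$ cuts the tree into two independent integrals. Summing over the endpoints $i\in I$ and $j\in J$ turns $w_eK_e$ into $\frac{\mathrm i}{2\tau_2}L$, where

$$L=p_J\cdot\lambda_I-p_I\cdot\lambda_J$$

is the factor produced by the bracket (3.10). The sum over trees with a chosen edge becomes $\frac12\sum_{p_1+p_2=p}$, acting on a product of $\mathcal G_{p_1}$ and $\mathcal G_{p_2}$.

*Equation (3.11).* We have $t\cdot\lambda_i=\mathrm i\,\partial_{z_i}\log\mathcal X_{\gamma_i}$, and the kernels depend only on differences of the $z_i$. The integrand is therefore a total derivative.

*Equation (3.12).* Take $a_i=-4\pi\mathrm i\tau_2(p_it\eta)$, so that $a=0$. Each cut contributes $2\pi(p_It\eta)L$, which gives the result.

*Equation (3.13).* Take $a_i=-\mathrm i\lambda_{i,a}$. The term $a\bar z$ equals $\rho\lambda_a/4\pi\tau_2m$, with $\rho$ and $\lambda$ summed over all vertices. It is reproduced by $\bar\nabla_a\nabla_t/4\pi\tau_2m$. Including the derivative of $K_e$, each cut contributes

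$$\frac{(m_J\lambda_{I,a}-m_I\lambda_{J,a})\,L}{2\tau_2m}+2\pi(p_Ip_J)_a .$$

Since $\partial_{b^c}\lambda_{I,a}=4\pi\tau_2(p_I)^b\kappa_{abc}$, this is exactly the factor produced by

$$\frac1{2\tau_2m}\Big(m_J\{\bar\nabla_a\,\cdot\,,\,\cdot\,\}-m_I\{\,\cdot\,,\bar\nabla_a\,\cdot\,\}\Big).$$

The two terms are exchanged under $p_1\leftrightarrow p_2$, which gives (3.13).

*Equation (3.14).* The second term in the action of $\partial_{\bar\tau}$ is $\frac{\mathrm i}{2\tau_2}$ times the action of $t^a\partial_{t^a}$ on the $\mathcal X$'s. Each tree integral has degree $-1$ in $t$, and $t^a\partial_{t^a}K_e=2\pi(tp_ip_j)$. So this term contributes

$$-\frac{\mathrm i}{2\tau_2}\Big(\mathcal G_p+\pi\sum(tp_1p_2)\,\mathcal G_{p_1}\mathcal G_{p_2}\Big).$$

For the first term, take $a_i=\pi\mathrm im_iz_i=-\rho_i/4\tau_2$. Then $a\bar z=-\mathrm i\rho^2/16\pi\tau_2^2m$, and each cut contributes $-\mathrm i(m_J\rho_I-m_I\rho_J)L/8\tau_2^2m$. As $\rho_i$ is independent of $b$ and $c$, each factor $\rho$ can be replaced by $\nabla_t$. Adding the contributions gives (3.14). ∎

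### Proposition 5

If $p$ is not hyperbolic, there is a vector $\eta$ with $(pt\eta)=0$ and $(p\eta^2)>0$. The commutation relation gives

$$\|\nabla_\eta F\|^2=\|\bar\nabla_\eta F\|^2+4\pi\tau_2(p\eta^2)\|F\|^2,$$

so $\nabla_\eta F=0$ forces $F=0$.

If $p$ is hyperbolic, use (3.3) to write

$$F=\sum_qf_q(b)\,\mathbf e\big(c\cdot(q+\tfrac12(pb))\big),\qquad f_q(b+k)=(-1)^{(p^2k)}f_{q+(pk)}(b).$$

The equations become

$$t^a(\partial_{b^a}+2\pi\mathrm i\bar\tau Q_a)f_q=0,\qquad \eta^a(\partial_{b^a}+2\pi\mathrm i\tau Q_a)f_q=0 .$$

They fix $f_q$ up to a constant, as a multiple of $\mathbf e\big(-\tau(q\cdot b+\frac12(pb^2))+\mathrm i\tau_2m\nu^2\big)$.

For $k\in\Lambda_0$, periodicity requires $\mathbf e(\tau q\cdot k)=1$ whenever $f_q\ne0$, so $q\cdot k=0$. The remaining periodicity leaves one constant for each class $\mu$, which gives (4.1). Different classes involve different Fourier modes and are orthogonal.

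Each term of (4.1) is a one-vertex tree integral times a holomorphic function of $\tau$. By the proof of Proposition 4, it solves all four homogeneous equations. ∎

### Proposition 6

Call a point *regular* for $\gamma$ if every charge $\gamma'$ with $p'<p$ and the same slope as $\gamma$ has $\langle\gamma',\gamma\rangle=0$. By (2.8), only finitely many terms contribute to (2.6) near such a point. By (2.5), each of them is constant there. So $\bar\Omega(\gamma;\cdot)$ is locally constant at regular points.

On the attractor locus, $\nu=0$, and the wall for $\gamma'$ is $(q'+(p'b))\cdot t=0$. For $t=p$, this expression equals $\langle\gamma',\gamma\rangle$, so the attractor point is regular.

Now let $t$ have rationally independent components, and choose a rational point $b=-x$ of the locus. A wall that contains the whole locus must have $q'=(p'x)$, and hence $\langle\gamma',\gamma\rangle=0$. The other walls are countably many proper affine subspaces. So almost every point of the locus is regular.

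Let $\zeta_0=(t,b_0)$ be regular, and take a generic reference point $\zeta$ close to it. As in the proof of Proposition 3, near $\zeta_0$ the integrand of (4.2) is

$$\sigma_\gamma^{-1}\,\big(\widetilde{\mathscr E}\circ(g^\zeta)^{-1}\big)[\omega_\zeta](\gamma).$$

By (A.1) and (2.8), its terms have a summable bound that is uniform in $\tau_2\ge1$.

Let $\tau_2\to\infty$ and $b\to b_0$. The terms of (3.7) with derivatives are $O(\tau_2^{-1/2})$. The remaining term tends to $g_n(\theta(\zeta_0))$, because $g_n$ is constant near this point. By (A2), the integrand thus tends to $\bar\Omega(\gamma;\zeta_0)$.

It remains to justify the limit under the integral. By (2.2) and (2.7), every contributing decomposition satisfies $\Delta_i\le C(1+|\Delta|+V)$ and $|Q_i-\nu(p_it)|^2\le C(1+|\Delta|+V)$. With (A.1) and (A3), this bounds the integrand by $C_\epsilon e^{\epsilon|\Delta|}$, uniformly in $b$ and $\tau_2\ge1$. Since $\Delta=-\hat q_0-\frac12(Q^2-m\nu^2)$, the Gaussian (4.3) dominates this growth. Rescaling $Q$ by $\sqrt{\tau_2}$ and using dominated convergence gives the result. ∎

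### Proposition 7

The equality in (5.2) follows from (2.1). Denote its value by $D$, and put $y=x+b-\nu t$. Then

$$(pty)=0,\qquad y_i-y=x_i-x,\qquad D=\tfrac12\mathcal Q_n-\tfrac12(py^2).\tag{A.3}$$

By the Hodge index theorem, $-(py^2)\ge\delta|y|^2$, uniformly for $t$ in compact subsets of the Kähler cone. This settles the case $n=1$. We prove the inequality by induction on $n$, for all $\zeta$ with $\theta(\zeta)\in\operatorname{supp}g_{{\rm tr},n}$.

Consider a path in two steps. First move $b$ linearly to $-x$ at fixed $t$. Then move $t$ linearly to $p$ at fixed $b$. The path stays in a compact subset of the Kähler cone because $p$ is ample. Along it, $y$ is replaced by $sy$, where $s$ decreases from 1 to 0 in the first step and stays zero in the second.

The path ends at $\theta=\beta$, outside the support. By the Lemma, it contains a point $\zeta'$ where two complementary subsets $I$ and $J$ have equal slopes and both lie in their supports. Equality of the slopes implies $D'=D_I'+D_J'$. By induction, $D'\ge\delta\sum_i|y_i'|^2$.

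By (A.3), we have $y_i-y_i'=(1-s)y$ and

$$D-D'=-\tfrac12(1-s^2)(py^2)\ge\delta(1-s)^2|y|^2 .$$

Therefore

$$\sum_i|y_i|^2\le2\sum_i|y_i'|^2+2n(1-s)^2|y|^2\le CD .$$

This is (5.2). ∎
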